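\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mf}{\mathfrak}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\title{Painlev\'e systems of all affine types and\\
coupled Painlev\'e VI systems with $E^{(1)}_7$- and $E^{(1)}_8$-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the similarity reduction of a Drinfeld-Sokolov hierarchy is a
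polynomial Hamiltonian system with affine Weyl group symmetry and the
Painlev\'e property. This holds for every affine Lie algebra, every graded
Heisenberg subalgebra and every finite set of times. We write out the
Hamiltonians of a system of order 12 with $E^{(1)}_8$-symmetry and of a system
of order 14, in two variables, with $E^{(1)}_7$-symmetry.
\end{abstract}

\section*{Introduction}

Affine Weyl groups act on the Painlev\'e equations
$P_{\rm II},\ldots,P_{\rm VI}$, and many higher order analogues have been found
by asking for a larger group. In the simply laced types the basic examples are
the following. The last two columns are obtained in this paper.
\[\begin{array}{|c||c|c|c|c|c|}\hline
\text{symmetry}&A^{(1)}_n&D^{(1)}_{2n+2}&E^{(1)}_6&E^{(1)}_7&E^{(1)}_8\\\hline
\text{order}&2[n/2]&2n&6&14&12\\\hline
\text{reference}&\text{\cite{NY1}}&\text{\cite{FS1}}&\text{\cite{FS2}}&
\text{Theorem \ref{E7}}&\text{Theorem \ref{E8}}\\\hline
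\end{array}\]
They are similarity reductions of Drinfeld-Sokolov hierarchies \cite{DS,GHM}.
Such a hierarchy depends on an affine Lie algebra and a graded Heisenberg
subalgebra. For the $E^{(1)}_6$ system, Fuji and Suzuki \cite{FS2} chose one
such subalgebra and found canonical coordinates by direct computation. Suzuki
\cite{Su1} later identified their system with a Fuchsian isomonodromy system.

Two results come closest to a general theory. Liu, Wu and Zhang \cite{LWZ}
obtained equations with affine Weyl group actions for all affine types, using
the principal Heisenberg subalgebra. Suzuki \cite{Su2} obtained a Hamiltonian
form in canonical coordinates for the classes $(n+1,\ldots,n+1)$ in type $A$.
He points out that no universal method of putting similarity reductions in
Hamiltonian form has been established, and his list of known cases contains no
exceptional type other than $E^{(1)}_6$. Sasano \cite{Sa1} asked for a system
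with each affine Weyl group, and gave Hamiltonian systems of second order with
$E^{(1)}_n$-symmetry in \cite{Sa2}.

We give such a universal method. It needs no regularity assumption on the
Heisenberg subalgebra, and we prove the Painlev\'e property for all values of
the parameters. We do not study the irreducibility of the resulting systems, or
whether the $E^{(1)}_7$ and $E^{(1)}_8$ systems also arise from Fuchsian
equations.

Several of our tools are borrowed. The form of the Weyl group action and its
Lie theoretic origin are due to Noumi and Yamada \cite{NY2}. The description of
isomonodromic flows by a closed 2-form is standard; see \cite{Y}. Related
symplectic spaces of $G$-connections appear in \cite{Bo,BBMY}. Our coordinates
come from a polarization, as in the orbit method \cite{CG}. The proof of the
Painlev\'e property follows the idea of Miwa \cite{Mi} and Malgrange \cite{Ma},
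in the $\bar\partial$ form of \cite{ZM}.

Section 1 states the results. Sections 2 and 3 set up the Lie algebras and the
similarity reduction. Section 4 derives the Hamiltonian system and its
symmetry, and Section 5 proves the Painlev\'e property. Section 6 computes the
Hamiltonians of types $E^{(1)}_7$ and $E^{(1)}_8$.

\section{Main Result}\label{Sec:Main}

Let $(a_{ij})_{i,j=0}^{\ell}$ be a generalized Cartan matrix of affine type
with labels $a_0,\ldots,a_\ell$. Let $\alpha_0,\ldots,\alpha_\ell$ be complex
parameters with $\sum a_i\alpha_i=1$. We use the Poisson bracket with
$\{p_i,q_j\}=\delta_{ij}$ and $\{p_i,p_j\}=\{q_i,q_j\}=0$. Consider a system
\begin{equation}\label{Ham}
 \partial_kq_j=\{H_k,q_j\},\quad \partial_kp_j=\{H_k,p_j\}\quad
 (j=1,\ldots,n;\ k=1,\ldots,N),
\end{equation}
where the $\partial_k$ are commuting vector fields which frame a connected
complex manifold $\T$. We call it a \emph{Painlev\'e system} of type $(a_{ij})$
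if it has the following properties.
\begin{itemize}
\item[(P1)] It is compatible, and the $H_k$ are polynomials in $q,p,\alpha$
with coefficients holomorphic on $\T$.
\item[(P2)] There are nonzero polynomials $\varphi_0,\ldots,\varphi_\ell$ in
$q,p$, with coefficients holomorphic on $\T$, such that the formulas
\begin{equation}\label{Weyl}
 r_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i,\quad
 r_i(f)=\sum_{k\geq0}\frac1{k!}
 \Bigl(\frac{\epsilon_i\alpha_i}{\varphi_i}\Bigr)^k\{\varphi_i,\cdot\}^k(f)
 \quad(f=q_j,p_j)
\end{equation}
define an action of the affine Weyl group by birational canonical
transformations, which fix $\T$ pointwise and leave \eqref{Ham} invariant.
\item[(P3)] For every value of $\alpha$, every local solution extends
meromorphically to the universal cover of $\T$.
\end{itemize}
The constants $\epsilon_i$ are defined in Section 2. They equal $1$ in the
types $E^{(1)}_n$.

\begin{thm}\label{General}
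Let $\g$ be any affine Lie algebra, twisted or not. Let
$\Lambda_1,\ldots,\Lambda_N$ $(N\geq1)$ be linearly independent elements of the
positive part of any graded Heisenberg subalgebra. Then the similarity
reduction of the corresponding Drinfeld-Sokolov flows, defined in Section 3, is
a Painlev\'e system of the type of $\g$. Here $\T$ is the complement of
finitely many hyperplanes in $\C^N$, and the $H_k$ are rational in the times.
\end{thm}

The proof gives a finite algorithm for $H_k$ and $\varphi_i$. To state the
result for $E^{(1)}_8$ and $E^{(1)}_7$, we put
$\lambda_k=\alpha_0+\cdots+\alpha_k$ and
\begin{equation}\label{Umat}\begin{aligned}
 U^{i}(\kappa_1,\kappa_2)&=\sigma^{-1}
 \begin{bmatrix}\kappa_1&p_i\\0&\kappa_2\end{bmatrix}\sigma,&
 \sigma&=\begin{bmatrix}1&0\\q_i&1\end{bmatrix},\\
 U^{ijk}(\kappa_1,\kappa_2,\kappa_3)&=\sigma^{-1}
 \begin{bmatrix}\kappa_1&p_i&p_k\\0&\kappa_2&p_j+q_ip_k\\0&0&\kappa_3
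 \end{bmatrix}\sigma,&
 \sigma&=\begin{bmatrix}1&0&0\\q_i&1&0\\q_k&q_j&1\end{bmatrix}.
\end{aligned}\end{equation}

We number the diagram of $E^{(1)}_8$ as a chain $0,1,\ldots,7$, with the vertex
$8$ joined to $5$. The labels are $(1,2,3,4,5,6,4,2,3)$. Let
\begin{gather*}
 S=U^{1}(-\lambda_0,-\lambda_1),\quad
 X=U^{234}(-\lambda_2,-\lambda_3,-\lambda_4),\\
 Y=U^{5}(-\alpha_7,-\alpha_6-\alpha_7),\quad Z=U^{6}(\lambda_8,\lambda_7).
\end{gather*}
With $\rho_1=1$, $\rho_2=1/s$ and $\{i,j\}=\{1,2\}$, we set
\begin{gather*}
 u_i=S_{ii}-S_{ij},\quad x_i=X_{ii}-X_{ij},\quad y_i=Y_{ii}-Y_{ij},\quad
 z_i=Z_{ii}+Z_{ij},\\
 k_i=(-1)^{i-1}\rho_iX_{i3},\quad l_i=(-1)^{i-1}X_{3i},
\end{gather*}
and
\[\begin{split}
 K_i&=(u_i+x_i)(y_i+z_i+X_{jj}-2k_j)+y_iz_i-(y_i+z_i)(X_{33}+k_j)\\
 &\quad+u_i(S_{jj}-X_{ii})+y_iY_{jj}+z_iZ_{jj}
 +k_j(k_j+3k_i-3y_j-3Z_{jj})-3k_iZ_{ij}\\
 &\quad+X_{ii}\tr S-X_{33}(X_{33}+3Z_{jj}+\tr Y)-Z_{jj}(\tr Y+2\tr Z).
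\end{split}\]

\begin{thm}\label{E8}
The system of order 12 with $\partial=s(s-1)\,d/ds$ and
\[
 H=sK_1+K_2+s\{l_1(X_{33}-u_1+k_2)+l_2(X_{33}-u_2+k_1)+X_{33}\}
\]
is a Painlev\'e system of type $E^{(1)}_8$ on $\C\setminus\{0,1\}$, with
\begin{gather*}
 \varphi_0=q_1-1,\quad\varphi_1=p_1,\quad\varphi_2=q_1-q_2,\quad
 \varphi_3=p_2,\quad\varphi_4=p_3+q_2p_4,\\
 \varphi_5=q_4q_5q_6+sq_3+q_5-q_6,\quad\varphi_6=p_5,\quad
 \varphi_7=q_5-1,\quad\varphi_8=p_6.
\end{gather*}
\end{thm}

\begin{rem}\rm
If $\alpha_1=\alpha_3=\alpha_4=\alpha_8=0$, the locus $p_j=0$ $(j\neq5)$, where
$S,X,Z$ are scalar, is invariant. On it $H$ becomes, up to a function of $s$,
the Hamiltonian of $P_{\rm VI}$ in $(q,p)=(q_5,p_5)$:
\[\begin{split}
 q(q-1)(q-s)p^2&+\{(2\beta+2\alpha_6+\alpha_7)q(q-1)-\alpha_7q(q-s)\\
 &-\beta(q-1)(q-s)\}p+\alpha_6(\beta+\alpha_6)q,\qquad
 \beta=\alpha_2+\alpha_5.
\end{split}\]
\end{rem}

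We number the diagram of $E^{(1)}_7$ as a chain $0,1,\ldots,6$, with the vertex
$7$ joined to $3$. The labels are $(1,2,3,4,3,2,1,2)$. Now let
\begin{gather*}
 X=U^{123}(-\lambda_0,-\lambda_1,-\lambda_2),\quad
 Z=U^{7}(\lambda_7,\lambda_6),\\
 Y=U^{456}(-\alpha_6,-\alpha_5-\alpha_6,-\alpha_4-\alpha_5-\alpha_6).
\end{gather*}
Let $c_1={}^t(1,0)$, $c_2={}^t(0,1)$ and $c_3=-c_1-c_2$. For
$\{i,j,k\}=\{1,2,3\}$ we set
\begin{gather*}
 x_{ij}=X_{ii}-X_{ij},\quad y_{ij}=Y_{ii}-Y_{ij},\quad
 z_{ij}=\det(c_i,Zc_k)/\det(c_i,c_k),\\
 G_{ij}=(x_{ij}+y_{ij}+z_{ij})(x_{ji}+y_{ji}+z_{ji})
 +(x_{ij}-x_{ji})(y_{ij}-y_{ji}).
\end{gather*}

\begin{thm}\label{E7}
The system of order 14 with $\partial_i=s_i\,\partial/\partial s_i$ $(i=1,2,3)$
and
\[\begin{split}
 H_i=\sum_{j\neq i}\Bigl[&\frac{s_i}{s_i-s_j}\Bigl\{G_{ij}
 -\frac{s_j}{s_k}(x_{ki}-x_{kj})(y_{ki}-y_{kj})\Bigr\}\\
 &-x_{ij}X_{jj}-y_{ij}Y_{jj}-x_{ij}y_{ij}-z_{ji}(x_{ij}+y_{ij})\Bigr]
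\end{split}\]
is a Painlev\'e system of type $E^{(1)}_7$ on $\{s_i\neq0,\ s_i\neq s_j\}$,
with
\begin{gather*}
 \varphi_0=1-q_1+q_1q_2-q_3,\quad\varphi_1=p_1,\quad\varphi_2=p_2+q_1p_3,\\
 \varphi_6=1-q_4+q_4q_5-q_6,\quad\varphi_5=p_4,\quad\varphi_4=p_5+q_4p_6,\\
 \varphi_3=s_1q_3q_6q_7+s_2q_2q_5-s_3(q_7+1),\quad\varphi_7=p_7.
\end{gather*}
\end{thm}

The sum $H_1+H_2+H_3$ does not depend on $q,p$, so the solutions depend only on
the ratios of the $s_i$. The diagram automorphism acts by exchanging $X$ and
$Y$. In Theorems \ref{E8} and \ref{E7} the series \eqref{Weyl} stops at $k=1$.

\section{Affine Lie algebra}\label{Sec:Lie}

We use the realization in \cite[Chapter 8]{Kac}. Fix an affine type
$X^{(r)}$ and nonnegative integers $(m_0,\ldots,m_\ell)$ with
$h=\sum a_im_i>0$. There are a simple Lie algebra $\bar\g$ and an automorphism
$\theta$ such that the derived affine algebra, modulo its center, is
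\[
 \g=\bigoplus_{k\in\mathbb{Z}}\g_k,\quad
 \g_k=\{x\in\bar\g\mid\theta x=e^{2\pi\sqrt{-1}k/rh}x\}\,z^k,
\]
with Chevalley generators $e_i\in\g_{m_i}$ and $f_i\in\g_{-m_i}$. We write
$\g=\mf n_-\oplus\mf h\oplus\mf n_+$ and $\mf b_+=\mf h\oplus\mf n_+$. A hat
denotes completion in negative degrees. We put $\wh N_-=\exp\wh{\mf n}_-$ and
$\wh G_{<0}=\exp\wh\g_{<0}$. Let $G_0\supset N_0$ be the connected subgroups of
$\operatorname{Aut}\bar\g$ with Lie algebras $\g_0\supset\g_0\cap\mf n_-$.

The invariant form is $(xz^j|yz^k)=\delta_{j+k,0}(x|y)$, and
$\epsilon_i=(e_i|f_i)$. We normalize it so that $\epsilon_i=1$ in the types
$E^{(1)}_n$. We adjoin $\vartheta=h^{-1}z\,d/dz$ and put
$(\vartheta|\cdot)=0$. The parameters $\alpha_i$ correspond bijectively to the
elements $\kappa\in\vartheta+\mf h$, by $[\kappa,e_i]=\alpha_ie_i$.

A \emph{graded Heisenberg subalgebra} is $\mf s=\bigoplus\mf s_k$ with
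$\mf s_k=\g_k\cap\mf tz^k$, where $\mf t$ is a $\theta$-stable Cartan
subalgebra of $\bar\g$; see \cite{KP}. Fix linearly independent
$\Lambda_1,\ldots,\Lambda_N\in\mf s_{>0}$ and put
\[
 \xi=\sum_kt_k\Lambda_k,\quad\xi'=[\vartheta,\xi],\quad
 \Lambda_k'=[\vartheta,\Lambda_k].
\]
For a root $\beta$ of $(\bar\g,\mf t)$, let $d_\beta$ be the degree in $z$ of
$\beta(\xi)$ for generic $t$. If $\beta(\xi)$ vanishes identically we put
$d_\beta=0$. Let $\T\subset\C^N$ be the set where $\deg\beta(\xi)=d_\beta$
whenever $d_\beta>0$.

The centralizer $\mf l\subset\bar\g$ of all the $\Lambda_k$ is spanned by
$\mf t$ and the root vectors with $d_\beta=0$. Write
$\mf l=\mf z\oplus\mf l'$, with center $\mf z$ and derived algebra $\mf l'$,
and let $\mf l_k,\mf z_k,\mf l'_k$ be the corresponding parts of $\g_k$. We set
\[
 \mf e=\mf l_0\oplus\wh{\mf l}'_{<0},\quad\Gamma=\exp\wh{\mf l}'_{<0}.
\]
In the regular case $\mf l=\mf t$, we have $\mf e=\mf s_0$ and $\Gamma=1$.

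The number $d_\beta$ depends only on the $\theta$-orbit $O$ of $\beta$, and we
write it as $d_O$. We have $\g_k=\mf s_k\oplus\bigoplus_O\g_{O,k}$, where
$\g_{O,k}$ lies in the sum of the root spaces of $O$. Since $\theta$ permutes
these root spaces cyclically, $\dim\g_{O,k}\leq1$. If $t\in\T$ and $d_O>0$,
then the leading term of $\ad\xi'$ on $\g_{O,k}$ is a bijection
\begin{equation}\label{lead}
 \g_{O,k}\longrightarrow\g_{O,k+d_O}.
\end{equation}
Suppose that $d_O=2k>0$ and $\g_{O,-k}\neq0$. By \eqref{lead}, the alternating
form $(\xi'|[x,y])$ pairs the lines $\g_{O,-k}$ and $\g_{-O,-k}$ nontrivially.
Hence $O\neq-O$. We choose one orbit from each such pair $\{O,-O\}$ and define
\[
 \mf p=\wh{\mf s}_{<0}\oplus\prod_O\prod_{k>d_O/2}\g_{O,-k}\oplus
 \bigoplus_{O\text{ chosen}}\g_{O,-d_O/2}.
\]
This space does not depend on $t$. Its codimension $n$ in $\wh{\mf n}_-$ is
finite. Let $\mf p^\perp\supset\wh\g_{\leq0}$ be its orthogonal complement in
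$\wh\g$.

\begin{lem}\label{pol}
The space $\mf p$ is a subalgebra, and $(\Lambda'_k|[\mf p,\mf p])=0$ for all
$k$. If $d_O>0$ and $0\neq\g_{O,j}\subset\mf p^\perp$, then
$\g_{O,j-d_O}\subset\mf p$.
\end{lem}

\begin{proof}
The first claim follows from $d_{\beta+\beta'}\leq\max(d_\beta,d_{\beta'})$.
The number $(\xi'|[x,y])$ vanishes if $x\in\mf s$. For $x\in\g_{O,-k}$ and
$y\in\g_{O',-k'}$ it vanishes unless $O'=-O$ and $k+k'\leq d_O$, which cannot
happen in $\mf p$. In the last claim $\g_{-O,-j}\not\subset\mf p$. So either
$j<d_O/2$, or $j=d_O/2$ and $O$ is the chosen orbit.
\end{proof}

We put $P=\exp\mf p$. By the lemma, $w\mapsto(\Lambda_k'|\log w)$ is an
additive character of $P$. It is trivial on $\Gamma\subset P$.

\section{Drinfeld-Sokolov hierarchy}\label{Sec:DS}

We work directly in the Borel gauge, which \cite{FS2,Su2} reach by a gauge
transformation in $G_0$. The hierarchy is the Sato equation for a function $F$
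with values in $\wh N_-$:
\begin{equation}\label{Sato}
 \partial_kF=B_kF-F\Lambda_k,\quad B_k=(\Ad(F)\Lambda_k)_+\quad(k=1,\ldots,N).
\end{equation}
Here $\partial_k=\partial/\partial t_k$, and $(\cdot)_+$ is the projection to
$\mf b_+$ along $\wh{\mf n}_-$. For a constant $\eta\in\mf e$ we put
\[
 L=e^{\ad\xi}(\vartheta+\eta)=\vartheta-\xi'+\eta,\quad\M=\Ad(F)L.
\]
Since $\partial_kL=[\Lambda_k,L]$, the equation \eqref{Sato} implies
\begin{equation}\label{Lax}
 \partial_k\M=[B_k,\M].
\end{equation}
The similarity condition is $\M\in\vartheta+\mf b_+$. By \eqref{Lax} the
component $\kappa\in\vartheta+\mf h$ of $\M$ is then constant. So we consider
\[
 \X_\kappa=\{(t,F,\eta)\in\T\times\wh N_-\times\mf e\mid
 \M\in\kappa+\mf n_+\}.
\]
Let $D_k$ be the vector field given by \eqref{Sato}, $D_kt_j=\delta_{jk}$ and
$D_k\eta=0$. It is tangent to $\X_\kappa$ by \eqref{Lax}. The group $\Gamma$
acts by $(F,L)\mapsto(F\gamma,\Ad(\gamma)^{-1}L)$, and this action preserves
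$\M$, $B_k$ and $D_k$. The \emph{similarity reduction} is the system defined by
$D_1,\ldots,D_N$ on $\X_\kappa/\Gamma$.

\begin{rem}\rm
The reduction of \cite{FS2} is the case of $E^{(1)}_6$ with the gradation
$(1,1,0,1,0,1,0)$ and a basis of $\mf s_1$. There $\mf e=0$ and $n=3$. In
general, the degree zero part of $\eta$ is a first integral with values in
$\mf l_0$. It corresponds to the constant $-\rho$ of \cite{Su2}.
\end{rem}

\section{Derivation of the Hamiltonian system}\label{Sec:Ham}

We begin with a normal form.

\begin{lem}\label{normal}
Let $t\in\T$. The affine space $\vartheta-\xi'+\mf p^\perp$ is stable under
$P$. Each of its elements equals $\Ad(w)(\vartheta-\xi'+\eta)$ for some
$w\in P$ and $\eta\in\mf e$, and this pair is unique up to $\Gamma$. The
components of $w$ and $\eta$ can be chosen polynomial in the given element,
with coefficients that are regular rational functions on $\T$.
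\end{lem}

\begin{proof}
Stability holds because $[\mf p,\vartheta]$, $[\mf p,\xi']$ and
$[\mf p,\mf p^\perp]$ lie in $\mf p^\perp$.

Suppose that the element has been brought to the form
$\vartheta-\xi'+\eta+R$, with $\eta\in\mf e$ and $R\in\mf p^\perp$ of degree at
most $j$. Move the $\mf e$-part of the top component $R_j$ into $\eta$. Since
$\wh{\mf l}_{<0}\subset\mf p$, what remains of $R_j$ lies in the spaces
$\g_{O,j}$ with $d_O>0$ and, if $j<0$, in $\mf z_j$. By \eqref{lead} and Lemma
\ref{pol}, there is an $x\in\mf p$ such that $[x,\vartheta-\xi']+R_j$ has
degree less than $j$. Its components lie in the $\g_{O,j-d_O}$ and, if $j<0$,
in $\mf z_j$. The terms $[x,\eta]$ and $[x,R]$ also have degree less than $j$,
because $\mf z$ commutes with $\eta$. Hence $e^{\ad x}$ lowers $j$. The
infinite product of these transformations converges, and we have divided only
by leading coefficients of the $\beta(\xi')$.

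For uniqueness, let $\Ad(w)L$ and $L$ both lie in $\vartheta-\xi'+\mf e$. Write
$w=e^xe^y$, where $y\in\wh{\mf l}_{<0}$ and $x$ has components only in the
$\g_{O,-k}$ with $d_O>0$. Put $L'=e^{\ad y}L$. Then all coefficients of
$e^{\ad x}L'-L'$ lie in $\mf l$. If $x\neq0$, the top term of this difference
is that of $-[x,\xi']$, which is not in $\mf l$ by \eqref{lead}. So $x=0$. The
$\mf z$-part of $L'-L$ is the $\mf z$-part of $[y,\vartheta]$, and it must
vanish. Hence $y\in\wh{\mf l}'_{<0}$.
\end{proof}

The quotient $\wh N_-/P$ is a homogeneous space of a finite dimensional
unipotent group. So there is a polynomial map $\sigma:\C^n\to\wh N_-$ such that
$(q,w)\mapsto\sigma(q)w$ is a polynomial isomorphism $\C^n\times P\to\wh N_-$
\cite[Section 1.2]{CG}. Put
$\sigma_j=(\partial\sigma/\partial q_j)\sigma^{-1}$. On $\X_\kappa$ we define
$q$, $w$, $p$ and $H_k$ by
\begin{equation}\label{coord}
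 F=\sigma(q)w,\quad p_j=(\M|\sigma_j),\quad H_k=-(\Lambda'_k|\log w).
\end{equation}

\begin{prop}\label{Hamprop}
The map $(t,q,p):\X_\kappa/\Gamma\to\T\times\C^{2n}$ is an isomorphism. In
these coordinates the $H_k$ are polynomials in $q,p,\alpha$, and the similarity
reduction is the compatible system \eqref{Ham}.
\end{prop}

\begin{proof}
On $\X_\kappa$ we have
$\Ad(\sigma)^{-1}\M=\Ad(w)L\in\vartheta-\xi'+\mf p^\perp$. Thus
\begin{equation}\label{detM}
 (\M|\Ad(\sigma)x)=-(\xi'|x)\quad(x\in\mf p),\qquad(\M|\sigma_j)=p_j.
\end{equation}
For every $q$, the $\sigma_j$ form a basis of a complement of
$\Ad(\sigma)\mf p$ in $\wh{\mf n}_-$. Also $\mf n_+$ is the continuous dual of
$\wh{\mf n}_-$. So for arbitrary $(t,q,p)$ the equations \eqref{detM} determine
a unique $\M\in\kappa+\mf n_+$. It is polynomial in $(t,q,p)$, since a
polynomial determinant without zeros is constant. Lemma \ref{normal} then
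recovers $(w,\eta)$ up to $\Gamma$. This proves the first two claims. Only
finitely many steps of that lemma enter into $H_k$.

Consider the 1-form $\Theta=(L|F^{-1}dF)=(\M|dF\,F^{-1})$ on $\X_\kappa$. By
Lemma \ref{pol} we have $(L|w^{-1}dw)=-(\xi'|d\log w)$. Hence
\begin{equation}\label{Theta}
 \Theta=\sum_jp_j\,dq_j-\sum_kH_k\,dt_k-d(\xi'|\log w).
\end{equation}
We claim that $D_k$ lies in the kernel of $d\Theta$. Let $D'$ be any tangent
vector, and put $a=F^{-1}D_kF$ and $b=F^{-1}D'F$. Then
\[
 d\Theta(D_k,D')=(D_kL|b)-(D'L|a)-(L|[a,b])=(D_kL|b)-(a|D'L+[b,L]).
\]
Now $a=\Ad(F)^{-1}B_k-\Lambda_k$ and $D'L+[b,L]=\Ad(F)^{-1}D'\M$. Moreover
\[
 (\Lambda_k|[b,L])=-([\Lambda_k,L]|b)=-(D_kL|b).
\]
Therefore
\[
 d\Theta(D_k,D')=-(B_k|D'\M)+(\Lambda_k|D'L).
\]
The first term vanishes because $B_k\in\mf b_+$ and $D'\M\in\mf n_+$. The
second vanishes because $\Lambda_k$ is orthogonal to $\g_{>0}$ and to $\mf e$.

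By \eqref{Theta}, the claim gives Hamilton's equations \eqref{Ham}. The kernel
of $d\Theta$ on $\T\times\C^{2n}$ has dimension at most $N$, so the $D_k$ span
it. Since $d\Theta$ is closed, this kernel is integrable.
\end{proof}

We turn to the symmetry, and set $\varphi_i=(\M|f_i)$.

\begin{prop}\label{Weylprop}
The system has the property {\rm(P2)}.
\end{prop}

\begin{proof}
Fix $t$. Consider the pairs $(F,\mu)$, where $F\in\wh N_-$ and $\mu$ is a
continuous linear form on $\wh{\mf n}_-$ with $\mu(\Ad(F)x)=-(\xi'|x)$ for
$x\in\mf p$. By \eqref{detM}, with $\mu=(\M|\cdot)$, the functions $q,p$ are
coordinates on the set of these pairs modulo $P$. The group $\wh N_-$ acts on
the left and preserves the form
\[
 \mu(dF\,F^{-1})=\sum p_j\,dq_j-d(\xi'|\log w).
\]
This form takes the value $\varphi_i$ on the vector field generated by $f_i$.
By Cartan's formula, that vector field is $\{\varphi_i,\cdot\}$.

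Suppose that $\varphi_i$ vanished identically. Then every $\mu$ would
annihilate the ideal of $\mf n_-$ generated by $f_i$. Take $F=1$ and
$\mu=-(\xi'|\cdot)$. We find that $\xi'$ lies in the subalgebra generated by
the $e_j$ with $j\neq i$. That subalgebra consists of nilpotent elements, while
$\xi'$ is semisimple and nonzero. Hence $\varphi_i\neq0$.

Put $c=\epsilon_i\alpha_i/\varphi_i$. The coefficient of $e_i$ in $\M$ is
$\psi=\varphi_i/\epsilon_i$, and
\[
 e^{c\ad f_i}(\kappa+\psi e_i)
 =\kappa-c\psi\alpha_i^\vee+\psi e_i+(c\alpha_i-c^2\psi)f_i
 =\kappa-\alpha_i\alpha_i^\vee+\psi e_i.
\]
The other positive root spaces span an $\ad f_i$-stable subspace. So
$F\mapsto e^{cf_i}F$ defines a rational map $r_i$ from $\X_\kappa$ to
$\X_{\kappa-\alpha_i\alpha_i^\vee}$, and $r_i^2=1$. By the first paragraph it
is given by \eqref{Weyl}, and the sum is finite. It changes $\Theta$ by the
closed form $\varphi_i\,dc=-\epsilon_i\alpha_i\,d\log\varphi_i$. Hence it is
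canonical and preserves the kernel of $d\Theta$, which is the system.

Finally, suppose that $r_ir_j$ has finite order $m$ in the Weyl group. The map
$(r_ir_j)^m$ fixes $\kappa$. It multiplies $F$ on the left by an element $u$ of
the group generated by $\exp\C f_i$ and $\exp\C f_j$. Project $\M$ and
$\Ad(u)\M$ to the finite dimensional Levi subalgebra of the vertices $i,j$. For
generic $\kappa$ the projections are $\Ad(u_1)\kappa$ and $\Ad(u_2)\kappa$,
with $u_1,u_2$ upper unipotent. Then $u_2^{-1}uu_1$ centralizes $\kappa$, so it
lies in the Cartan subgroup. Since $u$ is lower unipotent, $u=1$.
\end{proof}

\section{Painlev\'e property}\label{Sec:PP}

We use two standard facts.
\begin{itemize}
\item[(S)] Let $A(z)$ be a Laurent polynomial matrix of degree at most $d$. A
formal solution in $\C[[1/z]]^m$ of $z\,dy/dz=A(z)y$ is multisummable in all
but finitely many directions. Its sum is a solution, asymptotic to the series
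in a sector of opening greater than $\pi/d$ bisected by the direction.
Summation in a fixed direction respects sums and products \cite{BBRS,Ba}.
\item[(F)] Let $K_t$ be a holomorphic family of compact operators on a
connected manifold. If $1-K_t$ is invertible at one point, then $(1-K_t)^{-1}$
is meromorphic. This is the analytic Fredholm theorem.
\end{itemize}

\begin{prop}\label{PP}
Every $t^*\in\T$ has a neighborhood $D$ such that every germ of a solution, at
any point $t^1\in D$, extends meromorphically to $D$.
\end{prop}

As $D$ does not depend on the solution, this gives meromorphic continuation
along every path in $\T$. Hence it implies (P3) and completes the proof of
Theorem \ref{General}.

\begin{proof}
\emph{Step 1: the neighborhood.}
Let $d=\max d_\beta$. Choose cyclically ordered directions $\phi_j$, with gaps
less than $\pi/2d$, on which the leading terms of all $\beta(\xi(t^*))$ with
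$d_\beta>0$ have nonzero real part. Choose a ball $D\ni t^*$ with
$\bar D\subset\T$ and a small $\varepsilon>0$ such that this remains true for
$t\in\bar D$ on the disjoint sectors
$\Sigma_j=\{|\arg z-\phi_j|\leq\varepsilon\}$.

\emph{Step 2: the initial value.}
Represent the initial value by $(t^1,F^1,\eta)\in\X_\kappa$, and write
$F^1=\nu^1W^1$ with $\nu^1\in N_0$ and $W^1\in\wh G_{<0}$. If $\eta_0$ is the
degree zero part of $\eta$, then $\ad(\vartheta+\eta_0)$ is invertible on
$\mf l'_k$ for $k\ll0$. Using $\Gamma$, we may therefore assume that $\eta$ is
a polynomial in $1/z$.

We regard everything as acting on $\bar\g$. The relation
$\Ad(W^1)L=\Ad(\nu^1)^{-1}\M$ at $t^1$ is a linear differential equation for
$W^1$, to which (S) applies. Sum $W^1$ in a direction close to the bisector of
$\phi_j$ and $\phi_{j+1}$. This gives a solution $W_j\sim W^1$ for
$\phi_j-\varepsilon\leq\arg z\leq\phi_{j+1}+\varepsilon$ and large $|z|$. It
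preserves the Lie bracket, because $W^1$ does.

On $\Sigma_j$ the function $E_j=\log(W_{j-1}^{-1}W_j)$ takes values in
$\bar\g$, is $O(z^{-\infty})$, and satisfies $[L,E_j]=0$. Decomposing it by the
weights $\omega$ of $\mf z$, we get
\[
 E_j=\sum_\omega e^{\omega(\xi(t^1))}g_{j,\omega}(z),\qquad
 [\vartheta+\eta,g_{j,\omega}]=0.
\]
The last equation is regular singular at infinity. So a nonzero $g_{j,\omega}$
is bounded above and below by powers of $|z|$. Since $E_j=O(z^{-\infty})$, only
those $\omega\neq0$ occur for which the leading term of $\omega(\xi(t^1))$ has
negative real part on $\Sigma_j$. By Step 1, the same then holds for all
$t\in\bar D$.

Let $\psi_j$ be a smooth function of $\arg z$ which passes from $0$ to $1$
inside $\Sigma_j$. Put $\chi=W_{j-1}e^{\psi_jE_j}$ on $\Sigma_j$, and
$\chi=W_j$ between $\Sigma_j$ and $\Sigma_{j+1}$. Then $\chi\sim W^1$ at
infinity. Cutting off $\log\chi$, we extend $\chi$ to a smooth map from $\C$ to
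the adjoint group. We define
\[
 a(t,z)=\Ad\bigl(e^{\xi(t)-\xi(t^1)}\bigr)(\chi^{-1}\partial_{\bar z}\chi).
\]
For large $|z|$ this equals
$\sum_{j,\omega}(\partial_{\bar z}\psi_j)\,e^{\omega(\xi(t))}g_{j,\omega}$.
Hence it decays exponentially, uniformly for $t\in\bar D$.

\emph{Step 3: the $\bar\partial$ problem.}
On $C(\mathbb{P}^1,\operatorname{End}\bar\g)$ consider the operators
\[
 (K_tf)(z)=\frac1\pi\int_\C\frac{f(\zeta)a(t,\zeta)}{z-\zeta}\,d^2\zeta.
\]
They are compact and holomorphic in $t\in D$. If $f=K_{t^1}f$, then
$f\chi^{-1}$ is entire and vanishes at infinity, so $f=0$. By (F), the equation
$f=1+K_tf$ has a solution meromorphic in $t\in D$. At $t^1$ it is $f=\chi$.

We have $\partial_{\bar z}f=fa$, so $\Psi=fe^{\xi(t)-\xi(t^1)}\chi^{-1}$ is
entire in $z$. The function $\det\Psi=\det f$ tends to $1$, and hence equals
$1$. Expanding the Cauchy kernel shows that $f$ has an asymptotic series
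$W(t)=1+O(1/z)$. Its coefficients are meromorphic on $D$, and the expansion is
locally uniform in $t$ away from the poles. The entire function
\[
 \partial_k\Psi\,\Psi^{-1}=\partial_kf\,f^{-1}+f\Lambda_kf^{-1}
\]
has polynomial growth. It is therefore the polynomial
$C_k=(W\Lambda_kW^{-1})_{\geq0}$. With $\Psi_0=\Psi|_{z=0}$, we obtain
\begin{equation}\label{SatoW}
 \partial_kW=C_kW-W\Lambda_k,\quad\partial_k\Psi_0=C_k|_{z=0}\Psi_0,\quad
 W(t^1)=W^1,\quad\Psi_0(t^1)=1.
\end{equation}

\emph{Step 4: the solution.}
The equations \eqref{SatoW} determine the Taylor series at $t^1$, and they are
tangent to $\wh G_{<0}\times G_0$. So $(W,\Psi_0)$ takes values in this group.
Take the Gauss decomposition $\Psi_0(\nu^1)^{-1}=\nu^{-1}b$, with $\nu\in N_0$
and $b$ in the upper Borel subgroup of $G_0$. It exists at $t^1$, so $\nu$ is
meromorphic on $D$. For $F=\nu W$ we have
\[
 \partial_kF\,F^{-1}+\Ad(F)\Lambda_k=\partial_k\nu\,\nu^{-1}+\Ad(\nu)C_k
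 \in\partial_kb\,b^{-1}+\g_{>0}\subset\mf b_+.
\]
Thus $F$ solves \eqref{Sato}, with $F(t^1)=F^1$. By \eqref{Lax}, the point
$(t,F,\eta)$ stays in $\X_\kappa$. The functions $q,p$ of \eqref{coord} are
polynomials in $t$ and in finitely many coefficients of $F$. Hence they give a
meromorphic solution on $D$ with the given initial value.
\end{proof}

\section{Derivation of Coupled $P_{\rm VI}$}\label{Sec:CP6}

A gradation is called \emph{stable} if $\g_1$ contains a regular semisimple
element whose centralizer $\mf t$ has no nonzero $\theta$-fixed vector. All
regular semisimple elements of $\g_1$ are then $G_0$-conjugate into $\mf s_1$
\cite{V}. By \cite{RLYG}, the gradations
\[
 (1,0,0,1,0,0,1,0)\text{ of }E^{(1)}_7,\qquad
 (1,0,1,0,0,1,0,1,0)\text{ of }E^{(1)}_8
\]
are stable. They belong to the regular elliptic classes $E_7(a_4)$ and
$E_8(a_3)$, of orders $6$ and $12$.

For a stable gradation, let the $\Lambda_k$ be a basis of $\mf s_1$. Then
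$\mf e=0$ and $\mf p=\wh\g_{<0}$, and we can take $\sigma(q)\in N_0$. We have
$\Ad(\sigma)^{-1}\M=U-\xi'$, where $U=U(q,p)\in\vartheta+\g_0$ does not depend
on $t$. The next lemma allows us to replace $\mf s_1$ by a more convenient
slice. Put $\wt\g_0=\C\vartheta\oplus\g_0$.

\begin{lem}\label{slice}
Let $\mathcal S$ be a connected complex manifold framed by commuting vector
fields $\partial_i$. Let $\Lambda,v_i:\mathcal S\to\g_1$ be holomorphic, and
assume the following at each point.
\begin{itemize}
\item[\rm(a)] The map $x\mapsto[x,\Lambda]$ is injective on $\wt\g_0$. Its
image and the $\partial_i\Lambda$ span $\g_1$.
\item[\rm(b)] We have $[v_i,\Lambda]=0$, and for $U=\vartheta$ there is a
solution $U'\in\wt\g_0$ of
\begin{equation}\label{lin}
 [U',\Lambda]=[U,v_i]-\partial_i\Lambda.
\end{equation}
\end{itemize}
Then \eqref{lin} has a unique solution $U'_i$ for every $U\in\vartheta+\g_0$.
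Let $H_i(U)$ be polynomials, holomorphic on $\mathcal S$, with
$dH_i=(U'_i|dU)$ for $dU\in[\g_0,\g_0]$. Then the $H_i(U(q,p))$ define a
Painlev\'e system on $\mathcal S$, with
$\varphi_j=(\Ad(\sigma)(U-\Lambda)|f_j)$.
\end{lem}

\begin{proof}
Adding a multiple of $\Lambda$ to $v_i$ adds the same multiple of $U$ to
$U_i'$. This changes $H_i$ only by a function independent of $q,p$. So we may
assume that
\[
 \partial_i\Lambda=[A_i,\Lambda]+[\vartheta,v_i],\qquad A_i\in\g_0.
\]
By (a), $\Lambda$ is regular semisimple on a dense open subset. There
$\ad\Lambda:\g_{-1}\to\g_0$ is surjective, and $Q_i=\ad v_i\,(\ad\Lambda)^{-1}$
is a well defined symmetric endomorphism of $\g_0$. It satisfies
$[Q_ix,\Lambda]=[x,v_i]$, so by (a) it extends holomorphically to $\mathcal S$.
Thus $U'_i=Q_i(U-\vartheta)-A_i$.

By \eqref{lead}, every orbit of roots contributes a line to $\g_0$. So all the
ratios $\beta(v_i)/\beta(\Lambda)$ are eigenvalues of $Q_i$, and they are
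locally bounded. Their sum is $h\,\partial_i\log\prod_\beta\beta(\Lambda)$.
Hence this discriminant has no zeros, and $\Lambda$ is regular semisimple
everywhere.

Now repeat Sections 3 and 4 with $L=\vartheta-\Lambda$, and with $A_i+v_i$ in
place of $\Lambda_k$ in \eqref{Sato}. The subalgebra $\mf p$ is
$G_0$-invariant, and the identities used there still hold:
\[
 \partial_iL=[A_i+v_i,L],\qquad(A_i+v_i|dL)=0.
\]
We obtain (P1) and (P2) with the Hamiltonians $-(\partial_i\Lambda|y)$, where
$y$ is the part of degree $-1$ of $\log w$. In degrees $0$ and $-1$, the
equation $\Ad(w)L=U-\Lambda$ gives
\[
 U-\vartheta=[\Lambda,y],\qquad
 [y,\vartheta]+\tfrac12[y,U-\vartheta]\in[\Lambda,\g_{-2}].
\]
Pairing the second relation with $v_i$, we find
\[
 -(\partial_i\Lambda|y)
 =\tfrac12(Q_i(U-\vartheta)|U-\vartheta)-(A_i|U-\vartheta).
\]
The gradient of this function is $U'_i$. The central part of $U$ is fixed by
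$\kappa$, so the function differs from $H_i$ by a term independent of $q,p$.

For (P3), write locally $\Lambda=\Ad(g)\xi'(t)$, with holomorphic maps $g$ into
$G_0$ and $t$ into $\T$. Then $A_i=\partial_ig\,g^{-1}$ and
$v_i=\Ad(g)\partial_i\xi$. Pull back the solution $(W,\Psi_0)$ of \eqref{SatoW}
by $t$. Step 4 of Proposition \ref{PP} then applies to $F=\nu gWg^{-1}$, where
$\nu$ is the Gauss factor of $g\Psi_0(\nu^1g^1)^{-1}$ and $g^1$ is the initial
value of $g$.
\end{proof}

In both cases below, the $\wt\g_0$-modules $\g_1$ and $\g_2$ are read off from
the root system. Each irreducible summand of $\g_2$ occurs once in
$\wedge^2\g_1$. So the bracket $\g_1\times\g_1\to\g_2$ consists of multiples of
the natural contractions. The invariant form restricts to the trace form on
each simple factor of $\g_0$, and \eqref{coord} gives the matrices
\eqref{Umat}. If $m_j=1$, then up to a constant factor $\varphi_j$ is the
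coefficient of the lowest weight vector $e_j$ in $\Ad(\sigma)\Lambda$.

\begin{proof}[Proof of Theorem \ref{E7}]
We have $\wt\g_0=\mf{gl}(V_1)\oplus\mf{gl}(V_2)\oplus\mf{gl}(V_3)$, with
$\dim V_1=\dim V_2=3$ and $\dim V_3=2$, and
\begin{align*}
 \g_1&=V_1^*\oplus(V_1\otimes V_2\otimes V_3)\oplus V_2^*,\\
 \g_2&=(V_2\otimes V_3)\oplus
 (\wedge^2V_1\otimes\wedge^2V_2\otimes\wedge^2V_3)\oplus(V_1\otimes V_3).
\end{align*}
The element $U$ is the triple $(X,Y,Z)$ of Section 1. Let $b_1,b_2,b_3$ be the
standard basis of $\C^3$, and let $\mathbf 1=(1,1,1)$. Fix
$\partial=\sum\mu_i\partial_i$ with a constant vector
$\mu=(\mu_1,\mu_2,\mu_3)$. For $\{i,j,k\}=\{1,2,3\}$ we put
\[
 g_k=\frac{\mu_is_i-\mu_js_j}{s_i-s_j},\qquad
 \tau_k=s_i(g_k-\mu_i)=s_j(g_k-\mu_j).
\]
We take
\begin{align*}
 \Lambda&=\Bigl(\mathbf 1,\ \sum_is_i\,b_i\otimes b_i\otimes c_i,\
 \mathbf 1\Bigr),\\
 v&=\Bigl(\mu,\ \sum_i\mu_is_i\,b_i\otimes b_i\otimes c_i
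 -\sum_k\tau_k\,(b_i-b_j)\otimes(b_i-b_j)\otimes c_k,\ \mu\Bigr).
\end{align*}
This $\Lambda$ gives the stated $\varphi_j$. The first and third components of
$[\Lambda,v]$ vanish because $\mathbf 1$ annihilates $b_i-b_j$. The second
vanishes because $(s_i-s_j)\tau_k=s_is_j(\mu_i-\mu_j)$.

Write $U'=(X',Y',Z')$. For $i\neq j$, the coefficient of $b_i\otimes b_j$ in
$[U',\Lambda]$ is $s_jX'_{ij}c_j+s_iY'_{ji}c_i$. These coefficients and the
$V_1^*$-component of \eqref{lin} give
\begin{align*}
 X'_{ij}&=\mu_j(X_{ii}+y_{ji}+z_{ij})-g_k(x_{ij}+y_{ji}+z_{ij})
 -\frac{\tau_j}{s_j}(y_{jk}-y_{ji}),\\
 \sum_iX'_{ij}&=\sum_i\mu_iX_{ij}.
\end{align*}
The same formulas hold with $X,x$ and $Y,y$ exchanged. The coefficient of
$b_i\otimes b_i$ then determines $Z'c_i$. This shows injectivity. It also shows
that $\partial\Lambda\in[\wt\g_0,\Lambda]$ only if $\mu_1=\mu_2=\mu_3$. As
$\dim\g_1-\dim\wt\g_0=2$, we have (a).

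For $U=\vartheta=\frac16(-1,-1,3)$ we find
\begin{gather*}
 6X'_{ij}=6Y'_{ij}=\mu_j-g_k,\quad 6X'_{ii}=6Y'_{ii}=g_j+g_k-3\mu_i,\\
 6Z'c_i=-g_jc_j-g_kc_k-2(g_j+g_k)c_i.
\end{gather*}
The last three vectors add up to zero, so $Z'$ exists and (b) holds. For
general $U$ and a cyclic permutation $(i,j,k)$ of $(1,2,3)$, the coefficient of
$b_i\otimes b_i$ gives
\[\begin{split}
 \det(c_i,Z'c_i)&=g_k(x_{ij}+y_{ij}+z_{ij})-g_j(x_{ik}+y_{ik}+z_{ik})\\
 &\quad-\mu_i(x_{ij}+y_{ij}-x_{ik}-y_{ik}).
\end{split}\]

Regard $H=\sum\mu_iH_i$ as a function of $x_{ij},y_{ij},X_{ii},Y_{ii}$ and the
three $z_{ki}$ with $(i,j,k)$ cyclic, using $z_{ji}=\tr Z-z_{ki}$.
Differentiation gives
\[
 \frac{\partial H}{\partial x_{ji}}=-X'_{ij},\quad
 \frac{\partial H}{\partial X_{jj}}=\sum_iX'_{ij}-\sum_i\mu_iX_{ii},\quad
 \frac{\partial H}{\partial z_{ki}}=-\det(c_i,Z'c_i),
\]
and likewise for $Y$. For traceless $dZ$ we have
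$\tr(Z'dZ)=-\sum\det(c_i,Z'c_i)\,dz_{ki}$. Hence $dH=(U'|dU)$ for traceless
variations, and Lemma \ref{slice} applies. For $\mu=\mathbf 1$ we have
$v=\Lambda$, so $H_1+H_2+H_3$ is independent of $q,p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E8}]
Now $\wt\g_0=\bigoplus_{i=0}^3\mf{gl}(V_i)$, where $V_0,V_1,V_2,V_3$ have
dimensions $2,3,2,2$. We have
\begin{align*}
 \g_1&=V_0^*\oplus(V_0\otimes V_1^*)\oplus(V_1\otimes V_2\otimes V_3)
 \oplus V_2^*,\\
 \g_2&=V_1^*\oplus(V_0\otimes V_2\otimes V_3)\oplus
 (\wedge^2V_1\otimes\wedge^2V_2\otimes\wedge^2V_3)\oplus(V_1\otimes V_3).
\end{align*}
The element $U$ is $(S,X,Y,Z)$, and $\vartheta+\g_0$ is defined by
\begin{equation}\label{level}
 \tr S+\tr X+2\tr Y+3\tr Z=1.
\end{equation}
Write an element of $\g_1$ as $(a,R,T,b)$. Here $a,b$ are row vectors, $R$ is a
$2\times3$ matrix and $T=(T_1,T_2,T_3)$ is a triple of $2\times2$ matrices. The
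action of $U$ is
\[
 (a,R,T_i,b)\longmapsto
 \Bigl(-aS,\ SR-RX,\ \sum_jX_{ij}T_j+YT_i+T_i\,{}^tZ,\ -bY\Bigr).
\]
We take $\partial=(s-1)\,d/ds$. Define $\Lambda=(a,R,T,b)$ and
$v=(\wt a,\wt R,\wt T,\wt b)$ by $a=b=(1,1)$, $\wt a=\wt b=(-\rho_1,-\rho_2)$
and
\begin{align*}
 R&=\begin{bmatrix}1&0&0\\0&1&0\end{bmatrix},&
 T&=\left(\begin{bmatrix}\rho_1^{-1}&0\\0&0\end{bmatrix},
 \begin{bmatrix}0&0\\0&\rho_2^{-1}\end{bmatrix},
 \begin{bmatrix}0&1\\-1&0\end{bmatrix}\right),\\
 \wt R&=\begin{bmatrix}0&-\rho_2&1\\-\rho_1&0&-1\end{bmatrix},&
 \wt T&=\left(\begin{bmatrix}0&1\\-1&-1\end{bmatrix},
 \begin{bmatrix}-1&-1\\1&0\end{bmatrix},
 \begin{bmatrix}-2\rho_2&-3\rho_1\\3\rho_2&2\rho_1\end{bmatrix}\right).
\end{align*}
This $\Lambda$ gives the stated $\varphi_j$. Let $\langle\,,\,\rangle$ be the
polarization of the determinant. The four components of $[\Lambda,v]$ vanish
because
\[
 a\wt R=\wt aR,\quad\sum_jR_{ij}\wt T_j=\sum_j\wt R_{ij}T_j,\quad
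 \langle T_i,\wt T_j\rangle=\langle T_j,\wt T_i\rangle,\quad
 b\wt T_i=\wt bT_i.
\]

The equation \eqref{lin} for $U'=(S',X',Y',Z')$ consists of 22 scalar
equations. Of these, 21 determine the entries of $U'$ one after another. With
$\{i,j\}=\{1,2\}$ and $\partial\log\rho_i^{-1}=1-\rho_i$, they give
\begin{align*}
 (-1)^{i-1}X'_{i3}&=X_{33}-u_i+k_j,\\
 X'_{ji}&=-\rho_i(X_{jj}+y_i+z_i-2k_j),\\
 Y'_{ji}&=-\rho_i(u_i+x_i+z_i+Y_{jj}-X_{33}-k_j)+3\rho_jk_i,\\
 Z'_{ji}&=\rho_i(u_i+x_i+y_i+Z_{jj}-X_{33}-3k_i-k_j),\\
 (-1)^{i-1}\rho_i^{-1}X'_{3i}&=l_j+3\rho_i(k_j-Z_{ij})\\
 &\quad+\rho_j(2k_i+3k_j-2u_j-2x_j-y_j-z_j-3y_i-3Z_{ii}),\\
 S'_{ji}&=X'_{ji}+\rho_i(X_{ii}-S_{jj})+l_i,\\
 S'_{ii}&=-S'_{ji}-\rho_iS_{ii}-\rho_jS_{ji},\\
 Y'_{ii}&=-Y'_{ji}-\rho_iY_{ii}-\rho_jY_{ji},\\
 X'_{ii}&=S'_{ii}+\rho_iS_{ij}-\rho_jX_{ji}+l_i,\\
 Z'_{ii}&=\rho_i(X_{33}+3k_j-z_i-Z_{ii})+\rho_j(k_i-u_j-x_j-y_j)\\
 &\quad-(\rho_i-\rho_j)(S_{jj}+X_{jj}+Y_{jj})-(1-\rho_i),\\
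 X'_{33}&=l_1+l_2-\rho_1(y_1+z_1)-\rho_2(y_2+z_2)-(2\rho_1+\rho_2)X_{33}\\
 &\quad-(\rho_1-\rho_2)(3Z_{22}+\tr Y+S_{11}+X_{11})+(1-\rho_2).
\end{align*}
The remaining equation is the $(2,1)$ entry of the $T_3$-component. It says
that the last formula also holds with the indices $1$ and $2$ exchanged, that
is,
\[
 (\rho_1-\rho_2)(\tr S+\tr X+2\tr Y+3\tr Z-1)=0.
\]
This holds by \eqref{level}, which gives (b). It fails for $U=0$, so
$\partial\Lambda\notin[\wt\g_0,\Lambda]$. As $\dim\g_1-\dim\wt\g_0=1$, we also
have (a).

Regard $G=H/s$ as a function of $u_i,x_i,y_i,z_i,k_i,l_i$ and the diagonal
entries, keeping the four traces fixed. Its derivatives with respect to
$u_i,x_i,y_i,z_i,k_i,l_i$ are respectively
\[
 -S'_{ji},\quad-X'_{ji},\quad-Y'_{ji},\quad Z'_{ji},\quad
 (-1)^{i-1}\rho_i^{-1}X'_{3i},\quad(-1)^{i-1}X'_{i3}.
\]
Using \eqref{level}, we also find
\[
 \frac{\partial G}{\partial X_{ii}}-X'_{ii}-X'_{ji}
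 =\frac{\partial G}{\partial X_{33}}-X'_{33}
 =\rho_1(S_{11}+X_{11})+\rho_2(S_{22}+X_{22}).
\]
Similarly, each of the expressions
\[
 \frac{\partial G}{\partial S_{ii}}-S'_{ii}-S'_{ji},\quad
 \frac{\partial G}{\partial Y_{ii}}-Y'_{ii}-Y'_{ji},\quad
 \frac{\partial G}{\partial Z_{ii}}-Z'_{ii}+Z'_{ji}
\]
takes the same value for $i=1$ and $i=2$. Hence $dG=(U'|dU)$ for traceless
variations, and Lemma \ref{slice} applies to $G$ and $(s-1)\,d/ds$.
Multiplying by $s$ gives the theorem.
\end{proof}

\end{document}
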